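\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{The Galois group of the collinear $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euler found the collinear central configurations of three bodies from the roots
of a quintic. Moulton proved that for any number $n$ of bodies there is exactly
one such configuration for each ordering. We show that Moulton's configuration
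is an algebraic function of the masses of degree $5\cdot7\cdots(2n-1)$, and that
its Galois group is the full symmetric group. It cannot be found by extracting
roots and solving equations of smaller degree, even when the configurations for
all other orderings are given.
\end{abstract}

\maketitle

\section*{Introduction}

A configuration of $n$ gravitating bodies is \emph{central} if the acceleration
of each body is the same multiple of its displacement from the center of mass.
Planar central configurations give the motions in which the bodies rotate
rigidly, and they govern the bifurcations of the integral manifolds~\cite{Smale}.
For three bodies they are Lagrange's equilateral triangles and the collinear
configurations of Euler~\cite{Euler}. If $x_1<x_2<x_3$ is central for masses
$m_1,m_2,m_3$, then $\rho=(x_3-x_2)/(x_2-x_1)$ is the positive root of
\begin{multline*}
 (m_1+m_2)\rho^5+(3m_1+2m_2)\rho^4+(3m_1+m_2)\rho^3\\
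 -(m_2+3m_3)\rho^2-(2m_2+3m_3)\rho-(m_2+m_3)\,.
\end{multline*}

In 1910, Moulton~\cite{Moulton} showed that for any $n$ positive masses, each
ordering of the bodies on a line admits exactly one central configuration up to
similarity. Identifying opposite orderings, this gives $n!/2$ \emph{Moulton
configurations}. His theorem does not say what replaces Euler's quintic. What is
the degree of that equation, and can it be reduced to simpler ones?

Algebraic work on central configurations has mostly concerned finiteness. In the
plane, this was proved for four bodies by Hampton and Moeckel~\cite{HM}, and for
five bodies with masses outside a set of codimension two by Albouy and
Kaloshin~\cite{AK}. For generic masses it was recently proved for all $n$, see
Liu and Liu~\cite{LL}. On the line, Xia's study of small masses~\cite{Xia} and
Moulton's theorem describe the real solutions, Albouy and Moeckel~\cite{AM}
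studied the inverse problem of finding the masses, and Iturriaga and
Maderna~\cite{IM} showed that the $n!/2$ critical values are generically
distinct. For point vortices on a line, O'Neil~\cite{ONeil} bounded the number
of solutions by $n!/2$ using algebraic geometry. The Newtonian equations have
many more complex solutions. Their number can be found by elimination when $n$
is small, but we know of no earlier determination of the degree or of the Galois
group for general $n$.

We determine both. Set
\[
  d_n\ :=\ \frac{(2n-1)!!}{3}\ =\ 5\cdot 7\cdots(2n-1)\,.
\]
For $n=3,\dotsc,7$, these numbers are $5$, $35$, $315$, $3465$, and $45045$.

\begin{theorem}\label{T:main}
Let $n\geq3$ and fix an ordering of the bodies. For generic masses, the
equations of its Moulton configuration have exactly $d_n$ complex solutions up
to similarity. Their Galois group over $\CC(m_1,\dotsc,m_n)$, and hence over
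$\QQ(m_1,\dotsc,m_n)$, is the symmetric group $S_{d_n}$.
\end{theorem}

Different orderings have different equations, and these are nearly independent.

\begin{theorem}\label{T:joint}
For $n\geq3$, the Galois group over $\CC(m_1,\dotsc,m_n)$ of the equations of
all $n!/2$ orderings together is a subgroup of $(S_{d_n})^{n!/2}$ that contains
$(A_{d_n})^{n!/2}$.
\end{theorem}

Let $U$ be the potential and $I$ the moment of inertia about the center of mass.
Central configurations are the critical points of the similarity invariant
$U^2I$.

\begin{corollary}\label{C:degree}
Let $n\geq3$. For a Moulton configuration, let $\theta$ be either the ratio
$(x_l-x_j)/(x_j-x_i)$ for three distinct bodies, or the critical value $U^2I$.
\begin{enumerate}
\item As an algebraic function of the masses, $\theta$ has degree $d_n$ and
 Galois group $S_{d_n}$.
\item It cannot be obtained from the masses and the other Moulton configurations
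 by repeatedly extracting roots and solving equations of degree less than $d_n$.
\item For all but $O(B^{n-1/2}\log B)$ integer mass vectors in $[1,B]^n$, the
 number $\theta$ has degree $d_n$ and Galois group $S_{d_n}$ over $\QQ$.
\end{enumerate}
\end{corollary}

The proof lets masses tend to zero, a device that goes back to
Moulton~\cite{Moulton} and was developed by Xia~\cite{Xia}. To control the
complex solutions we put a valuation on the masses, as in Jensen and
Leykin~\cite{JL}, and examine the largest terms of the potential, as in Liu and
Liu~\cite{LL}. Bounding a Galois group from below by degeneration is a method of
Harris~\cite{Harris} and Vakil~\cite{Vakil}. When the last mass vanishes, our
problem is fibered over the problem with one body fewer, so the limiting group
lies in a wreath product. We show that it is large by finding elements that act
on some fibers and not on others, a technique used for fibered Schubert problems
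by Mart\'in del Campo, Sottile, and Williams~\cite[Section~3]{MSW}. Letting the
first mass vanish gives a second fibration, and the two together yield the
alternating group.

Section~\ref{S:background} sets up the equations and collects the facts we need
about Galois groups. Section~\ref{S:small} counts the solutions and describes
them when one or two masses are small. Section~\ref{S:fibrations} studies the
fibrations and proves the results above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{S:background}

The masses are independent variables. Write $K_n:=\CC(m_1,\dotsc,m_n)$, let
$\Kb_n$ be its algebraic closure, and let $\omega$ be a primitive cube root of
unity.

\subsection{Collinear central configurations}

A \emph{sign matrix} is a skew-symmetric $n\times n$ matrix $c$ with
$c_{ij}=\pm1$ for $i\neq j$. A \emph{solution} for $c$ is a vector
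$x=(x_1,\dotsc,x_n)$ with distinct coordinates, in a field containing $K_n$,
such that
\begin{equation}\label{Eq:CC}
  x_i-\sum_{j\neq i}\frac{c_{ij}\,m_j}{(x_i-x_j)^2}\ =\ 0
  \qquad\text{for } i=1,\dotsc,n\,.
\end{equation}
It is \emph{nondegenerate} if the Jacobian matrix of~\eqref{Eq:CC} with respect
to $x$ is invertible.

An ordering of the bodies gives the sign matrix with $c_{ij}=1$ when body $i$ is
to the right of body $j$. After a translation and a dilation, its Moulton
configuration satisfies~\eqref{Eq:CC}. Reversing the ordering replaces $c$ by
$-c$ and $x$ by $-x$.

Multiplying~\eqref{Eq:CC} by $m_i$ and summing gives $\sum m_ix_i=0$. Thus, for
$n\geq2$, if $x$ is a solution then $\alpha x+\beta$ is a solution exactly when
$\beta=0$ and $\alpha^3=1$. The set $\{x,\omega x,\omega^2x\}$ is the
\emph{shape} of $x$. Shapes are the solutions up to similarity.

After relabeling, any ordering becomes the \emph{standard} one, in which
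$c_{ij}=1$ for $i>j$. Write $\Omega_n$ for its set of solutions and $\Sigma_n$
for its set of shapes. The standard equations are preserved by the
\emph{reflection} $(x_i,m_i)\mapsto(-x_{n+1-i},m_{n+1-i})$.

For a solution $x$ and a vector $e\in\{\pm1\}^n$, set
\[
  f_{x,e}(t)\ :=\ t-\sum_{j=1}^n\frac{e_j\,m_j}{(t-x_j)^2}\,.
\]
Its zeros are the equilibrium positions of an additional body of mass zero. Over
the denominator $\prod_j(t-x_j)^2$, its numerator is monic of degree $2n+1$ and
vanishes at no $x_j$. Write $f_x$ for $f_{x,e}$ when $e=(1,\dotsc,1)$.

\begin{example}\label{Ex:two}
For $n=1$ the only solution is $x_1=0$, and the zeros of $f_x$ are the cube
roots of $m_1$. For $n=2$, set $\mu:=m_2/(m_1+m_2)$. The solutions in $\Omega_2$
are $(-\mu h,(1-\mu)h)$, where $h^3=m_1+m_2$. With $t=h(s-\mu)$, the equation
$f_x(t)=0$ becomes
\begin{equation}\label{Eq:restricted}
  s-\mu\ =\ \frac{1-\mu}{s^2}+\frac{\mu}{(s-1)^2}\,.
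\end{equation}
Clearing denominators gives Euler's quintic with $m_3=0$ and $\rho=s-1$,
\[
  Q(s)\ :=\ (1-\mu)\,(s-1)^2(s^3-1)\ +\ \mu\, s^2\bigl((s-1)^3-1\bigr)\,.
\]
For any algebraically closed field $k$ of characteristic zero, the Galois group
of $Q$ over the rational function field $k(\mu)$ is $S_5$. Indeed, $Q$ is linear
in $\mu$, and the polynomials multiplying $1-\mu$ and $\mu$ are coprime, so $Q$
is irreducible. Solving for $\mu$ gives a rational function of $s$ of degree
five whose fiber over $\mu=1$ consists of one double point and three simple
points. The group is therefore transitive of prime degree and contains a
transposition.\hfill$\diamond$
\end{example}

\begin{remark}
Theorem~\ref{T:main} fails for general sign matrices. If $n=3$ and
$c_{12}=c_{23}=c_{31}=1$, then there are solutions whose differences $x_1-x_2$,
$x_2-x_3$, $x_3-x_1$ are the three cube roots of $m_1+m_2+m_3$. Their shapes do
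not depend on the masses.\hfill$\diamond$
\end{remark}

\subsection{Galois groups and power series}\label{SS:Galois}

We will see that there are finitely many solutions, so they are algebraic over
$K_n$. The \emph{Galois group} $G_n$ is the group of permutations of $\Sigma_n$
induced by $\Gal(\Kb_n/K_n)$.

We may compute in any field $L\supset K_n$ that contains all solutions. Its
solutions are identified with those in $\Kb_n$ up to the action of the Galois
group. Consequently, every $K_n$-automorphism of $L$ acts on $\Sigma_n$ by an
element of $G_n$, and a $G_n$-invariant partition of $\Sigma_n$ does not depend
on the choice of $L$.

We construct solutions using Hensel's Lemma in the following form. Consider $r$
equations in $r$ unknowns, given by quotients of polynomials with coefficients
in $k[[\eta]]$. Suppose that at $\eta=0$ they have a solution $y\in k^r$ at
which the denominators are nonzero and the Jacobian matrix is invertible. Then
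$y$ has a unique \emph{lift} to a solution in $k[[\eta]]^r$. Automorphisms of
$k$ act on power series coefficientwise, and by uniqueness this action commutes
with lifting.

\subsection{Permutation groups}

We use three standard facts. The first two are elementary (see~\cite{DM}), and
the third is Scott's Lemma~\cite[p.~328]{Scott}.

\begin{proposition}\label{P:groups}
Let $G$ be a group of permutations of a finite set.
\begin{enumerate}
\item The relation ``$p=q$ or $(p\;q)\in G$'' is a $G$-invariant equivalence
 relation, and $G$ contains the symmetric group of each class.
\item Join two points if some $3$-cycle in $G$ moves both. The components of
 this graph form a $G$-invariant partition, and $G$ contains the alternating
 group of each component.
\item Let $T_1,\dotsc,T_r$ be nonabelian finite simple groups, and let
 $M\subset T_1\times\dotsb\times T_r$ be a subgroup that maps onto each factor.
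 If the $r$ projections of $M$ have distinct kernels, then $M$ is the whole
 product.
\end{enumerate}
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solutions with small masses}\label{S:small}

\subsection{One small mass}

In this subsection the sign matrix $c$ is arbitrary, so any body may be taken to
be the last. Let $c'$ be the sign matrix of the first $n-1$ bodies, and set
$c_n:=(c_{n1},\dotsc,c_{n,n-1})$.

\begin{proposition}\label{P:count}
For every sign matrix of size $n\geq1$, the following hold.
\begin{enumerate}
\item There are exactly $(2n-1)!!$ solutions, and all are nondegenerate.
\item For every solution $x$ and every $e\in\{\pm1\}^n$, the function $f_{x,e}$
 has $2n+1$ distinct zeros.
\end{enumerate}
Suppose that $n\geq2$, and let $k\supset K_{n-1}$ be algebraically closed.
\begin{enumerate}
\item[(3)] All solutions lie in $k[[m_n]]^n$. Setting $m_n=0$ is a bijection
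 from the solutions to the pairs $(x',a)$, where $x'$ is a solution for $c'$ and
 $a$ is a zero of $f_{x',c_n}$.
\item[(4)] Let $x$ correspond to $(x',a)$, and set $g:=f_{x',e'}$, where
 $e'=(e_1,\dotsc,e_{n-1})$. Each zero of $g$ other than $a$ lifts to a zero of
 $f_{x,e}$ in $k[[m_n]]$. The remaining zeros of $f_{x,e}$ are
 \begin{align*}
  a+u\,m_n^{1/2}+\dotsb\ &\in\ k[[m_n^{1/2}]]\,,
     \quad\text{where } g(a)u^2=e_n\,, &&\text{if } g(a)\neq0\,,\\
  a+u\,m_n^{1/3}+\dotsb\ &\in\ k[[m_n^{1/3}]]\,,
     \quad\text{where } g'(a)u^3=e_n\,, &&\text{if } g(a)=0\,.
 \end{align*}
\end{enumerate}
\end{proposition}

We first show that bodies neither collide nor escape as $m_n$ tends to zero.

\begin{lemma}\label{L:proper}
Let $n\geq2$ and let $k\supset K_{n-1}$ be algebraically closed. Let $x$ be a
solution in the field of Puiseux series in $m_n$ over $k$, with valuation $v$.
Then $v(x_i)\geq0$ and $v(x_i-x_j)=0$ for all $i\neq j$.
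\end{lemma}

\begin{proof}
Suppose that $v(x_i)=-r<0$, and let $D:=\{j\mid v(x_j-x_i)>-r\}$. Multiply the
$j$th equation by $m_j$ and sum over $j\in D$. The forces within $D$ cancel,
leaving
\[
  \sum_{j\in D}m_jx_j\ =\
  \sum_{j\in D,\ l\notin D}\frac{c_{jl}\,m_jm_l}{(x_j-x_l)^2}\,.
\]
Let $b:=\min_{j\in D}v(m_j)$. As the masses are independent,
$\sum_{j\in D}m_j$ has valuation $b$. All $x_j$ with $j\in D$ have the same
leading term, so the left side has valuation $b-r$. Every term on the right has
valuation at least $b+2r$. This contradiction shows that $v(x_i)\geq0$ for
all $i$.

Next we refine $v$. Choose a valuation $w$ of $K_{n-1}$ with $w(m_i)=2^i$ for
$i<n$, and extend it to $k$. For a nonzero series $\varphi$ with leading
coefficient $\varphi_0$, set $\nu(\varphi):=(v(\varphi),w(\varphi_0))$. With the
lexicographic order, $\nu$ is a valuation, and the values $\nu(m_im_j)$ for
$1\leq i<j\leq n$ are distinct.

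Set $T_{ij}:=c_{ij}m_im_j/(x_i-x_j)=T_{ji}$, so that the equations read
$m_ix_i=\sum_{j\neq i} T_{ij}/(x_i-x_j)$. Among the pairs $\{p,q\}$ that
minimize $\nu(T_{pq})$, choose one that maximizes $\delta:=\nu(x_p-x_q)$. Let
$C:=\{i\mid\nu(x_i-x_p)\geq\delta\}$. Multiplying the $i$th equation by
$x_i-x_p$ and summing over $i\in C$ gives
\begin{equation}\label{Eq:virial}
  \sum_{i\in C}m_ix_i(x_i-x_p)\ =\ \sum_{\{i,j\}\subset C}T_{ij}\ +
  \sum_{i\in C,\ j\notin C}T_{ij}\,\frac{x_i-x_p}{x_i-x_j}\,.
\end{equation}
In the last sum we have $\nu(x_i-x_j)<\delta\leq\nu(x_i-x_p)$, so each of its
terms has value greater than $\nu(T_{pq})$. Suppose that $\{i,j\}\subset C$ has
$\nu(T_{ij})=\nu(T_{pq})$. Then $\nu(x_i-x_j)\geq\delta$, and equality holds by
the choice of $\delta$. Hence $\nu(m_im_j)=\nu(m_pm_q)$, and so
$\{i,j\}=\{p,q\}$.

The right side of~\eqref{Eq:virial} therefore has value $\nu(T_{pq})$. Since $v$
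is nonnegative on the left side, $v(T_{pq})\geq0$, and so $v(T_{ij})\geq0$ for
all pairs. For $i,j<n$, this says that $v(x_i-x_j)\leq0$, and thus
$v(x_i-x_j)=0$.

Finally, suppose that $v(x_n-x_j)>0$ for some $j<n$. This $j$ is unique, by what
we just proved. The $n$th equation in~\eqref{Eq:CC} then has exactly one term of
negative valuation, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:count}]
We induct on $n$. Statements (1) and (2) are clear for $n=1$, so let $n\geq2$.
When $m_n=0$, the first $n-1$ equations are those for $c'$, and the last is
$f_{x',c_n}(x_n)=0$. By induction, this system has $(2n-3)!!\,(2n-1)$ solutions
$(x',a)$. At each, the Jacobian matrix is block triangular with invertible
diagonal blocks. Each therefore has a unique lift to $k[[m_n]]$, and no other
lift to any ring $k[[m_n^{1/r}]]$.

By Lemma~\ref{L:proper}, every solution in Puiseux series is one of these lifts.
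The field of Puiseux series is algebraically closed, so this proves (1) and (3).

The zeros of $g$ are simple by induction, so those other than $a$ lift. Note
that $x=(x',a)+O(m_n)$. If $g(a)\neq0$, put $m_n=\eta^2$ and $t=a+\eta u$. Then
\[
  f_{x,e}(t)\ =\ g(a)-e_nu^{-2}+O(\eta)\,.
\]
If $g(a)=0$, then $g'(a)\neq0$. Put $m_n=\eta^3$ and $t=a+\eta u$. Then
\[
  \eta^{-1}f_{x,e}(t)\ =\ g'(a)\,u-e_nu^{-2}+O(\eta)\,.
\]
Hensel's Lemma gives the zeros listed in (4). We have found $(2n-1)+2$ distinct
zeros in the first case and $(2n-2)+3$ in the second. As $f_{x,e}$ has at most
$2n+1$ zeros, this proves (2) and (4).
\end{proof}

In particular, $|\Sigma_n|=d_n$, which is the first assertion of
Theorem~\ref{T:main}.

\subsection{Two small masses}

We return to the standard ordering, with $n\geq3$. Write
\[
  m_{n-1}=(1-\mu)\eta^3\qquad\text{and}\qquad m_n=\mu\eta^3\,,
\]
and let $k$ be an algebraic closure of $\Kb_{n-2}(\mu)$. Then
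$K_n\subset k((\eta))$, and the automorphisms of $k$ over $K_{n-2}(\mu)$ act on
$k((\eta))$, fixing $K_n$. The last two bodies feel the same force from the
others, and they may approach either different equilibria or the same one.

\begin{lemma}\label{L:two}
All $x\in\Omega_n$ and all zeros of the functions $f_x$ have coordinates in
$k[[\eta]]$. The solutions are of two kinds.
\begin{enumerate}
\item[(i)] For each $x'\in\Omega_{n-2}$ and each ordered pair $a\neq b$ of zeros
 of $f:=f_{x'}$, there is one \emph{separated} solution $x=(x',a,b)+O(\eta^3)$.
 The zeros of $f_x$ are the lifts of the other $2n-5$ zeros of $f$, three zeros
 $a+\eta u+\dotsb$ with $f'(a)u^3=1-\mu$, and three zeros $b+\eta u+\dotsb$ with
 $f'(b)u^3=\mu$.
\item[(ii)] For each $x'\in\Omega_{n-2}$, each zero $a$ of $f:=f_{x'}$, and each
 $h$ with $f'(a)h^3=1$, there is one \emph{clustered} solution
 \[
   x\ =\ \bigl(x',\ a-\mu h\eta,\ a+(1-\mu)h\eta\bigr)+O(\eta^2)\,.
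 \]
 The zeros of $f_x$ are the lifts of the other $2n-4$ zeros of $f$, and five
 zeros $a+h(s-\mu)\eta+\dotsb$, one for each root $s$ of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\eta=0$, the point $(x',a,b)$ is a nondegenerate solution, and it lifts to a
power series in $\eta^3$. The zeros in (i) are found by the substitutions
$t=a+\eta u$ and $t=b+\eta u$, as in the previous proof.

For (ii), substitute $x_i=x_i'+\eta^3y_i$ for $i\leq n-2$, together with
$x_{n-1}=a+\eta p$ and $x_n=a+\eta q$. Divide the first $n-2$ equations by
$\eta^3$ and the last two by $\eta$. At $\eta=0$, the first $n-2$ become
\[
  (Jy)_i+(x_i'-a)^{-2}\ =\ 0\,,
\]
where $J$ is the invertible Jacobian matrix at $x'$. The last two become
\[
  f'(a)\,p+\frac{\mu}{(q-p)^2}\ =\ 0
  \qquad\text{and}\qquad
  f'(a)\,q-\frac{1-\mu}{(q-p)^2}\ =\ 0\,.
\]
With $h:=q-p$, invertible linear combinations of these are $(1-\mu)p+\mu q=0$
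and $f'(a)h-h^{-2}=0$. There are three solutions, each nondegenerate, and they
lift.

For such a lift $x$, substitute $t=a+h(s-\mu)\eta$ into $h^2\eta^{-1}f_x(t)=0$.
At $\eta=0$ we obtain~\eqref{Eq:restricted}, whose five roots are simple and so
lift. The other zeros of $f$ also lift.

For each $x'$ we have found $(2n-3)(2n-4)+3(2n-3)=(2n-3)(2n-1)$ solutions, and
for each solution we have found $2n+1$ zeros. By Proposition~\ref{P:count},
there are no others.
\end{proof}

Multiplication by $\omega$ preserves each kind of solution. Both kinds occur,
and the number of clustered shapes is $(2n-3)!!$, which is odd.

\begin{corollary}\label{C:S5}
There is a group $\Delta$ of $K_n$-automorphisms of $k((\eta))$ that induces
$S_5$ on the roots of $Q$ and fixes every $x\in\Omega_n$. If $x$ is separated,
then $\Delta$ fixes all zeros of $f_x$. If $x$ is clustered, then $\Delta$ fixes
$2n-4$ zeros of $f_x$ and permutes the other five as it permutes the roots
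of $Q$.
\end{corollary}

\begin{proof}
Let $\Delta$ be the group of automorphisms of $k$ that fix $\Kb_{n-2}$ and the
cube roots of $\mu$ and of $1-\mu$. These cube roots generate a Galois extension
of $\Kb_{n-2}(\mu)$ whose group is a $3$-group. As no nontrivial quotient of
$S_5$ is a $3$-group, Example~\ref{Ex:two} shows that $\Delta$ induces $S_5$ on
the roots of $Q$. The solutions and zeros in Lemma~\ref{L:two} are determined by
the initial terms listed there, and $\Delta$ fixes all of those data except
for $s$.
\end{proof}

\subsection{The Galois group of a massless body}

\begin{proposition}\label{P:restricted}
Let $n\geq2$. The group $\Gal(\Kb_n/K_n)$ acts transitively on $\Omega_n$. For
$x\in\Omega_n$, the Galois group $\Gamma_n$ of the zeros of $f_x$ over $K_n(x)$
is $S_{2n+1}$.
\end{proposition}

\begin{proof}
For $n=2$ this is Example~\ref{Ex:two}, as $K_2(x)=\CC(\mu,h)$ with $\mu$ and
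$h$ independent. Let $n\geq3$. By induction, $\Gal(\Kb_{n-1}/K_{n-1})$ is
transitive on the pairs $(x',a)$ of Proposition~\ref{P:count}(3). Its action on
power series in $m_n$ gives transitivity on $\Omega_n$. Thus the permutation
group $\Gamma_n$ does not depend on $x$, and we may study it at any solution.

First let $x$ be the lift of $(x',a)$. By Proposition~\ref{P:count}(4), the
zeros of $f_x$ consist of a set $Y$ of $2n-2$ series in $m_n$ and a set $Z$ of
three series in $m_n^{1/3}$. The automorphisms of $\Kb_{n-1}$ over
$K_{n-1}(x',a)$ fix $x$, and they induce $\Sym(Y)$ because
$\Gamma_{n-1}=S_{2n-1}$. The substitution $m_n^{1/3}\mapsto\omega m_n^{1/3}$
fixes $x$ and permutes $Z$ cyclically. Hence $\Gamma_n$ either is transitive or
has an orbit of size three.

Now let $x$ be the clustered solution given by $(x',a,h)$. By
Corollary~\ref{C:S5}, $\Gamma_n$ contains the symmetric group on five of the
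zeros. An orbit of size three must lie among the other $2n-4$, which is
impossible if $n=3$. If $n\geq4$, then the automorphisms of $\Kb_{n-2}$ over
$K_{n-2}(x',a)$ induce $S_{2n-4}$ on the other zeros of $f_{x'}$. Those that
also fix $h$ form a normal subgroup of index one or three, so they still induce
$S_{2n-4}$. Extended to automorphisms of $k$ fixing $\mu$, they fix $x$ and are
transitive on these $2n-4\geq4$ zeros. Thus there is no orbit of size three, and
$\Gamma_n$ is transitive.

The classes of Proposition~\ref{P:groups}(1) therefore all have the same size,
which is at least five. As $|Z|=3$, each class contains two points of $Y$. A
subgroup of $\Gamma_n$ induces $\Sym(Y)$, so $Y$ lies in a single class. Since
$Y$ contains more than half of the zeros, there is only one class.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibrations of collinear problems}\label{S:fibrations}

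Let $n\geq3$. Proposition~\ref{P:count}(3) identifies $\Sigma_n$ with the pairs
$(x',a)$, taken up to multiplication by $\omega$. Forgetting $a$ gives a
fibration
\[
  \pi\ \colon\ \Sigma_n\ \longrightarrow\ \Sigma_{n-1}\,,
\]
whose fiber over the shape of $x'$ is the set of $2n-1$ zeros of $f_{x'}$. Let
$H_n$ be the group of permutations of these pairs induced by
$\Gal(\Kb_{n-1}/K_{n-1})$. It is a subgroup of the wreath product
$S_{2n-1}\wr G_{n-1}$ that maps onto $G_{n-1}$. By Section~\ref{SS:Galois}, it
is also a subgroup of $G_n$. By Proposition~\ref{P:restricted}, the stabilizer
in $H_n$ of a fiber induces $S_{2n-1}$ on that fiber.

\subsection{One ordering}

\begin{lemma}\label{L:wreath}
Let $n\geq4$, and suppose that $G_{n-1}=\Sym(\Sigma_{n-1})$. Then $H_n$ contains
the alternating group of each fiber of $\pi$. It also contains an odd
permutation of $\Sigma_n$.
\end{lemma}

\begin{proof}
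Let $N$ be the kernel of $H_n\to G_{n-1}$. Corollary~\ref{C:S5}, applied to
$n-1$ bodies, gives a subgroup $S_5\subset N$. It acts trivially on the fibers
over separated shapes. In each fiber over a clustered shape, it acts naturally
on five points and fixes the rest. A transposition of this $S_5$ thus acts on
$\Sigma_n$ as a product of $(2n-5)!!$ disjoint transpositions, which is odd.

The group induced by $N$ on a fiber is normal in the group $S_{2n-1}$ induced by
the stabilizer of that fiber. Over a clustered shape it contains a
transposition, so it equals $S_{2n-1}$. The same holds for every fiber, as $H_n$
permutes the fibers transitively. Hence the commutator subgroup $M:=[N,N]$ is a
subgroup of $(A_{2n-1})^{d_{n-1}}$ that maps onto each factor.

Call two fibers \emph{linked} if the corresponding projections of $M$ have the
same kernel. As $M$ is normal in $H_n$, this equivalence relation is invariant
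under $G_{n-1}=\Sym(\Sigma_{n-1})$. So either all fibers are linked or no two
are. The subgroup $A_5=[S_5,S_5]$ of $M$ acts trivially on some fibers and
nontrivially on others. Thus no two are linked, and $M=(A_{2n-1})^{d_{n-1}}$ by
Proposition~\ref{P:groups}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have seen that $|\Sigma_n|=d_n$. As $\Sigma_2$ is a single point,
$G_3\supset H_3=S_5$. Let $n\geq4$, and assume that
$G_{n-1}=\Sym(\Sigma_{n-1})$.

Let $\mathcal B$ be the partition of $\Sigma_n$ defined by the $3$-cycles of
$G_n$, as in Proposition~\ref{P:groups}(2). By Lemma~\ref{L:wreath}, each block
of $\mathcal B$ is a union of fibers of $\pi$. The resulting partition of
$\Sigma_{n-1}$ is invariant under $\Sym(\Sigma_{n-1})$. Hence either
$\mathcal B$ has one block, or its blocks are the fibers of $\pi$.

Suppose that the blocks are the fibers. Since $\mathcal B$ is defined by $G_n$
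alone, it does not depend on the field in which we write the solutions, and it
is preserved by the reflection. The following are then equivalent for two
solutions.
\begin{enumerate}
\item[(a)] Their shapes lie in the same block.
\item[(b)] Expanded in $m_n$, they give the same shape of bodies $1,\dotsc,n-1$
 at $m_n=0$.
\item[(c)] Expanded in $m_1$, they give the same shape of bodies $2,\dotsc,n$ at
 $m_1=0$.
\end{enumerate}
We construct two solutions that satisfy (c) and not (b).

Let $z$ be a solution for the bodies $2,\dotsc,n-1$ in their standard order,
over an algebraic closure $k$ of $\CC(m_2,\dotsc,m_{n-1})$. Choose a zero $b$ of
$f_z$. The function $f_{z,(-1,\dotsc,-1)}$ has $2n-3\geq5$ zeros, so it has two
zeros $a\neq\tilde a$ different from $b$. When $m_1=m_n=0$, both $(a,z,b)$ and
$(\tilde a,z,b)$ solve~\eqref{Eq:CC}, with Jacobian matrices that are block
triangular and invertible. By the formal implicit function theorem, they lift to
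solutions $x$ and $\tilde x$ over $k[[m_1,m_n]]$.

At $m_1=0$, the last $n-1$ coordinates of $x$ and of $\tilde x$ are both the
unique lift of $(z,b)$, so (c) holds. At $m_n=0$, their first $n-1$ coordinates
are lifts of $(a,z)$ and of $(\tilde a,z)$. These are not proportional, as
$z\neq0$ and $a\neq\tilde a$. So (b) fails, which is a contradiction.

Thus $\mathcal B$ has one block, and $G_n$ contains the alternating group of
$\Sigma_n$. By Lemma~\ref{L:wreath} it contains an odd permutation, and so
$G_n=\Sym(\Sigma_n)$.
\end{proof}

\subsection{All orderings}

For an ordering $\sigma$, let $L_\sigma$ be the splitting field over $K_n$ of
its shapes. Its ramification detects which bodies are neighbors.

\begin{lemma}\label{L:distinct}
Let $n\geq3$. If the orderings $\sigma$ and $\tau$ are neither equal nor
opposite, then $L_\sigma\neq L_\tau$.
\end{lemma}

\begin{proof}
There are bodies $i$ and $j$ that are adjacent in $\sigma$ and not in $\tau$.
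Let $k$ be an algebraic closure of the field of the other $n-2$ masses. For
either ordering, we apply Proposition~\ref{P:count}(3) to the mass $m_j$. The
solutions become pairs $(x,t)$, where $x$ is a solution for the bodies other
than $j$, and $t$ is a zero of $f_{x,e}$ with $e_l=c_{jl}$. We then apply parts
(3) and (4) to the mass $m_i$. All pairs $(x,t)$ are defined over
$k((m_i^{1/6}))$, so all solutions lie in $k((m_i^{1/6}))[[m_j]]$. Let $\iota$
be the automorphism $m_i^{1/6}\mapsto-m_i^{1/6}$, which fixes $K_n$ and
every $x$.

Let $(x',a)$ be the value of $x$ at $m_i=0$. Then $a$ is a zero of
$f:=f_{x',(c_{il})}$, and the function in part (4) is $g=f_{x',(c_{jl})}$, where
$l$ runs over the other $n-2$ bodies.

For $\sigma$, we have $c_{il}=c_{jl}$ for all these $l$. Hence $g(a)=0$, and
every $t$ lies in $k[[m_i^{1/3}]]$. Thus $\iota$ fixes $L_\sigma$ pointwise.

For $\tau$, some body lies between $i$ and $j$, so $f\neq g$. Their numerators
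are distinct monic polynomials of the same degree with simple zeros, so we may
choose $a$ with $g(a)\neq0$. Then $\iota$ interchanges the two zeros
$t=a\pm u\,m_i^{1/2}+\dotsb$. These give different shapes, as $x\neq0$ is the
same for both. Thus $\iota$ acts nontrivially on $L_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:joint}]
Let $G$ be the Galois group of the compositum of the fields $L_\sigma$. By
Theorem~\ref{T:main}, it maps onto each factor of $(S_{d_n})^{n!/2}$. Hence
$M:=[G,G]$ maps onto each factor of $(A_{d_n})^{n!/2}$, and these factors are
simple as $d_n\geq5$. Let $M_\sigma$ be the kernel of the projection of $M$ to
the factor $\sigma$.

The centralizer of $A_{d_n}$ in $S_{d_n}$ is trivial. So an element of $G$ fixes
$L_\sigma$ pointwise exactly when it acts trivially by conjugation on
$M/M_\sigma$. Thus $M_\sigma$ determines $L_\sigma$. By Lemma~\ref{L:distinct}
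the kernels $M_\sigma$ are distinct, and Proposition~\ref{P:groups}(3) completes
the proof.
\end{proof}

\subsection{Ratios and critical values}

For the standard ordering we have $U=\sum_{i>j}m_im_j/(x_i-x_j)$ and
$I=\sum_im_ix_i^2$. The solutions are the critical points of $\Phi:=U+I/2$.
Euler's identity for homogeneous functions gives $U=I$ at a solution, and
therefore $U^2I=I^3$ and $\Phi=3I/2$ there.

\begin{proof}[Proof of Corollary~\ref{C:degree}]
We may assume that the ordering is standard. The function $\theta$ on $\Sigma_n$
is Galois equivariant, so by Theorem~\ref{T:main} it is either injective or
constant. For (1), we must show that it is not constant. If it were, we could
set masses equal to zero one at a time, using Proposition~\ref{P:count}(3), and
conclude that it is constant for three bodies. When $\theta$ is a ratio, we keep
the three bodies that define it. The ratio then determines the shape, and there
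are five shapes, so it is not constant.

Suppose then that $I^3$ is constant on $\Omega_3$. Fix $x'\in\Omega_2$, and
consider the lifts of the five pairs $(x',a)$ to power series in $m_3$. Their
values of $I$ have the same cube and the same constant term $I(x')\neq0$, so
they are equal. Hence their values of $\Phi$ are equal. Since solutions are
critical points, the coefficient of $m_3$ in $\Phi$ is
\[
  \frac{m_1}{a-x_1'}+\frac{m_2}{a-x_2'}+\frac{a^2}{2}\,.
\]
Now let $m_2$ tend to zero. By Proposition~\ref{P:count}(4), two of the five
zeros $a$ tend to the two cube roots $\alpha$ of $m_1$ other than the limit of
$x_2'$. For these, the coefficient tends to $3\alpha^2/2$, which takes two
different values. This contradiction proves (1).

For (2), let $F$ be the compositum of the fields $L_\sigma$ for the other
orderings. By Theorem~\ref{T:joint}, the conjugates of $\theta$ over $F$ are all
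$d_n$ of its values, and their Galois group over $F$ contains $A_{d_n}$.
Consider a tower over $F$ whose steps are radical or have degree less than
$d_n$. Each composition factor of the Galois group of its normal closure is
cyclic or is a subquotient of $S_{d_n-1}$. None is $A_{d_n}$, whose order
exceeds $(d_n-1)!$. So the tower does not contain $\theta$.

For (3), let $P(T):=\prod_{\Sigma_n}(T-\theta)$. It has coefficients in
$\QQ(m_1,\dotsc,m_n)$, and its Galois group over that field is $S_{d_n}$. By the
Nullstellensatz, $P(\theta)=0$ at every solution of~\eqref{Eq:CC} whose masses
lie outside a fixed hypersurface. Hilbert's Irreducibility Theorem says that the
specialization of $P$ has the same Galois group for all rational masses outside
a thin set. By a theorem of S.~D.~Cohen, a thin subset of $\QQ^n$ contains
$O(B^{n-1/2}\log B)$ integer points of size at most $B$. Both results are
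in~\cite[Sections~3.3 and~3.4]{Serre}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

For $n$ bodies, Euler's quintic is replaced by an irreducible equation of degree
$5\cdot7\cdots(2n-1)$ with full symmetric Galois group. When the mass at either
end vanishes, the problem decomposes into one for $n-1$ bodies followed by an
equation of degree $2n-1$. The two decompositions are incompatible, and neither
survives for general masses.

Two questions remain. Theorem~\ref{T:joint} determines the joint Galois group of
all orderings only up to relations among their sign characters. We expect that
there are no such relations, but have not proved this. We also prove nothing
about non-collinear central configurations. Lemma~\ref{L:proper} uses that the
valuations of distances on a line obey the ultrametric inequality, and this
fails for complex distances in the plane.

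\end{document}
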